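\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\FDR}{\mathrm{FDR}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Short proofs for multiple testing under negative dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chi, Ramdas and Wang bounded the type-I error of the Simes test and the false
discovery rate (FDR) of the Benjamini--Hochberg procedure under weak negative
dependence, uniformly in the number of hypotheses. We give shorter,
self-contained proofs of both theorems, including their tightness statements.
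The main simplification concerns the FDR. The original proof passes through the
Simes bound, the FDR-linking theorem and a numerically summed series. Ours uses
the mean and variance of one count and completes a square. It also lowers the
bound from $\alpha(3.18-\log\alpha)$ to $\alpha(3-\log\alpha)$, and it needs
negative dependence only for pairs of null p-values. For the Simes test, we keep
the original union bound and dispense with Stirling's formula.
\end{abstract}

\tableofcontents

\section{Introduction}

The global null test of \citet{S86} and the Benjamini--Hochberg (BH) procedure
\citep{BH95} compare $K$ ordered p-values with the same linear thresholds. Both
keep their nominal level $\alpha$ under independence and under suitable forms of
positive dependence \citep{S98,BY01}. With no assumption on the dependence, their
error rates can be inflated by the factor $\ell_K=\sum_{k=1}^K1/k$
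\citep{H83,BY01}.

\citet{CRW} showed that a mild form of negative dependence stops this growth in
$K$. Their paper has two main theorems. Theorem~2 (in the arXiv numbering) bounds
the type-I error of the Simes test by $\alpha+2\alpha^2+O(\alpha^3)$, with
explicit constants. Theorem~19 bounds the false discovery rate (FDR) of the BH
procedure by
\begin{equation}\label{eq:phi}
\phi(\alpha,K)=\alpha\big((3.18-\log\alpha)\wedge\ell_K\big),
\end{equation}
and shows that this bound is asymptotically tight.

The first theorem has a short proof, but the second rests on several layers. The
Simes bound, in the form given by Stirling's formula, is inserted into the
FDR-linking theorem of \citet{Su18}. The resulting integral is cut at $0.3$ and
integrated term by term, and an infinite series is summed numerically. Tightness
is read off from the proof of another theorem of \citet{Su18}. Recent papers that
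build on the result follow the same route to the upper bound \citep{DF26,R26},
and we know of no shorter one.

We show that the FDR theorem does not need the Simes theorem at all. The false
discovery proportion is bounded, outcome by outcome, by a constant plus two
integrals of the number of null p-values below a threshold. One integral is
linear in this count and the other is quadratic, so a mean and a variance finish
the proof. No tail probability is estimated and nothing is computed numerically.
Tightness follows from an explicit example and the logarithmic series. For the
Simes theorem our saving is smaller. The counting step is that of \citet{CRW},
and what changes is the passage to bounds free of $K$.

Several of our ingredients are borrowed. Bounding the false discovery proportion
by a normalized count of null p-values is the starting point of \citet{DSZ21} and
\citet{Su18}, and our lower-bound example is the one sketched in
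\citet[Section~2.1]{Su18}. Writing the reciprocal of the number of discoveries as
a sum or an integral goes back to \citet{BY01} and \citet{BR08}. Combining
monotonicity with variances, in place of a martingale inequality, is the idea of
\citet{E81}. The closest argument that we know is due to \citet{SG26}, who treat
Gaussian statistics with decaying correlations. They also use first moments at
small thresholds and second moments at large ones. They work with tail bounds on
a dyadic grid, which puts a factor of at least $6$ in front of the logarithm and
so does not recover \eqref{eq:phi}. Our contribution is the pointwise inequality
\eqref{eq:key}, which loses nothing in this factor.

Section~\ref{sec:notions} states the dependence assumptions.
Section~\ref{sec:simes} treats the Simes test and Section~\ref{sec:fdr} treats
the BH procedure; the latter can be read without the former.
Section~\ref{sec:conc} closes with some open questions.

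\section{Two notions of negative dependence}\label{sec:notions}

Write $\mathcal K=\{1,\dots,K\}$, and let $\wedge$ and $\vee$ denote minimum and
maximum. As in \citet{CRW}, null p-values are uniform on $[0,1]$. A family of
uniform variables $P_k$ is \emph{weakly negatively dependent} if
\begin{equation}\label{eq:wnd}
\p(P_k\le p\text{ for all }k\in A)\le p^{|A|}
\qquad\text{for all index sets $A$ and all }p\in(0,1).
\end{equation}
We call the family \emph{pairwise weakly negatively dependent} if \eqref{eq:wnd}
holds whenever $|A|=2$. Equivalently, for each $p$, the indicators of the events
$\{P_k\le p\}$ have non-positive pairwise covariances.

The pairwise notion is strictly weaker. For independent uniforms $U$ and $V$, the
variables $U$, $V$ and $(U+V)\bmod1$ are uniform and pairwise independent. Yet
for $p<1/2$, all three are at most $p$ with probability $p^2/2>p^3$.

\section{Merging p-values with the Simes function}\label{sec:simes}

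\subsection{Recap: the Simes test}

Let $P_{(1)}\le\dots\le P_{(K)}$ be the order statistics of
$\mathbf P=(P_1,\dots,P_K)$. The Simes test rejects the global null when
\[
S_K(\mathbf P):=\min_{k\in\mathcal K}\frac Kk P_{(k)}\le\alpha .
\]
For uniform p-values and $\alpha\in(0,1)$, the probability of rejection equals
$\alpha$ under independence \citep{S86}. It is at most $\ell_K\alpha$ under any
dependence \citep{H83}; this is also the case $K_0=K$ of \eqref{eq:by} below.

\subsection{Error bounds under negative dependence}

\begin{theorem}[Additive bounds]\label{th:simes}
Let $P_1,\dots,P_K$ be uniform and weakly negatively dependent. Then
\begin{align}
\p(S_K(\mathbf P)\le\alpha)
&\le\alpha+\sum_{k=2}^K\binom Kk\Big(\frac{k\alpha}K\Big)^k
&&\text{for }\alpha\in(0,1),\label{eq:s1}\\
\p(S_K(\mathbf P)\le\alpha)
&\le\alpha+2\alpha^2+\frac92\alpha^3+\frac{32}3\,\frac{\alpha^4}{1-e\alpha}
&&\text{for }\alpha\in(0,1/e),\label{eq:s2}\\
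\p(S_K(\mathbf P)\le\alpha)
&\le\alpha+2\alpha^2+6\alpha^3
&&\text{for }\alpha\in(0,0.1].\label{eq:s3}
\end{align}
The leading term $\alpha$ cannot be lowered.
\end{theorem}

\begin{corollary}[Multiplicative bounds]\label{cor:simes}
Under the same assumptions, $\p(S_K(\mathbf P)\le\alpha)$ is at most $1.26\alpha$
for $\alpha\in(0,0.1]$, and at most $(3.4\wedge\ell_K)\alpha$ for
$\alpha\in(0,1)$.
\end{corollary}

These are Theorem~2 and Corollary~3 of \citet{CRW}, except that their version of
\eqref{eq:s2} has $e^4/\sqrt{8\pi}$ in place of $32/3$. Ours implies theirs,
because $e^4/\sqrt{8\pi}>54/5.02>32/3$.

\begin{proof}[Proof of Theorem~\ref{th:simes} and Corollary~\ref{cor:simes}]
The test rejects exactly when some nonempty $A\subseteq\mathcal K$ has
$P_k\le|A|\alpha/K$ for all $k\in A$. Summing \eqref{eq:wnd} over $A$ gives
\eqref{eq:s1}. Since $\binom Kk\le K^k/k!$, this sum is at most
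$\sum_{k\ge1}(k^k/k!)\alpha^k$. The coefficients begin $1,2,9/2,32/3$, and each
is followed by one that is $(1+1/k)^k<e$ times as large. A geometric series then
gives \eqref{eq:s2}. Independent uniforms satisfy \eqref{eq:wnd} and have error
exactly $\alpha$, which shows tightness.

The rest is substitution into \eqref{eq:s2}, using $e<2.72$. For $\alpha\le0.1$
we have $\frac{32}3\alpha/(1-e\alpha)<3/2$, which gives \eqref{eq:s3} and the
factor $1.26$. The right side of \eqref{eq:s2} divided by $\alpha$ is increasing,
and at $\alpha=0.295$ it is below $1+0.59+0.40+1.39<3.4$. For larger $\alpha$ we
have $3.4\alpha>1$. The factor $\ell_K$ holds under any dependence.
\end{proof}

\begin{remark}
For one-sided Gaussian p-values with non-positive correlations, \citet{LW26}
refine the union bound and replace $2\alpha^2$ by $\alpha^2/2$. Their argument
uses a density comparison that \eqref{eq:wnd} does not supply.
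\end{remark}

\section{Bounding the false discovery rate}\label{sec:fdr}

\subsection{Recap: the BH procedure}

Let $\mathcal N\subseteq\mathcal K$ index the true nulls, and let
$K_0=|\mathcal N|$. We take $K_0\ge1$, since otherwise the FDR is zero. The
non-null p-values may have any distribution and may depend on the nulls in any
way. For $\alpha\in(0,1)$, put
\[
k^*=\max\{k\in\mathcal K:P_{(k)}\le k\alpha/K\},\qquad\max\varnothing=0 .
\]
The BH procedure rejects the hypotheses with $P_k\le k^*\alpha/K$. By the
maximality of $k^*$, there are exactly $k^*$ of them. Let $F$ be the number of
rejected true nulls and let $R=k^*\vee1$. Then $\FDR=\E[F/R]$.

\subsection{An FDR bound from two moments}

\begin{theorem}[FDR bounds]\label{th:fdr}
Fix $\alpha\in(0,1)$.
\begin{enumerate}
\item[\textup{(i)}] If the null p-values are pairwise weakly negatively
dependent, then, with $\beta=\alpha K_0/K$,
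\[
\FDR\le\beta\big((3-\log\beta)\wedge\ell_K\big)
\le\alpha\big((3-\log\alpha)\wedge\ell_K\big).
\]
\item[\textup{(ii)}] For every sufficiently large $K$, there are iid uniform null
p-values and non-null p-values for which $\FDR\ge-\alpha\log\alpha$.
\end{enumerate}
\end{theorem}

This contains Theorem~19 of \citet{CRW}. Part (i) gives $\FDR\le\phi(\alpha,K)$
under a weaker assumption than theirs. For their tightness statement, fix
$\epsilon\in(0,1)$ and take $\alpha\le e^{-3.18/\epsilon}$. Then
$-\log\alpha\ge(1-\epsilon)(3.18-\log\alpha)$, so part (ii) gives
$\FDR\ge(1-\epsilon)\phi(\alpha,K)$ for all large $K$.

The idea behind (i) is the following. The factor $\ell_K$ arises from writing
$1/t=\int_t^\infty s^{-2}\d s$ and integrating a count of mean $s$ against this
weight. We keep the weight only up to $s=1$, where one null p-value is expected.
Beyond that point we use a weight of the same mass that decays faster, and we pay
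for the change with a variance.

\begin{proof}
(i) For $s>0$, let
\[
N(s)=|\{k\in\mathcal N:K_0P_k\le s\}|,\qquad D(s)=N(s)-\E[N(s)].
\]
The count $N(s)$ increases with $s$. It is a sum of $K_0$ indicators with means
at most $s/K_0$ and non-positive covariances, so
\begin{equation}\label{eq:moments}
\E[N(s)]\le s\qquad\text{and}\qquad\E[D(s)^2]\le s .
\end{equation}
Put $t=\beta R\ge\beta$ and $u=t\vee1$. A rejected p-value is at most
$\alpha R/K=t/K_0$, so $F\le N(t)$. Since $N(t)\le N(s)$ for $s\ge t$, and the
interval $(t,u)$ is either empty or contained in $(\beta,1)$,
\[
\frac F{\beta R}\le\frac{N(t)}t
=N(t)\left(\int_t^u\frac{\d s}{s^2}+\int_u^\infty\frac{3u^2}{s^4}\d s\right)
\le\int_\beta^1\frac{N(s)}{s^2}\d s+\int_u^\infty\frac{3u^2}{s^4}N(s)\d s .
\]
In the last integral, use $(D(s)-2u^2/s)^2\ge0$ to write
\[
N(s)\le s+D(s)\le s+\frac{u^2}s+\frac{sD(s)^2}{4u^2}.
\]
The first two terms contribute $\int_u^\infty3u^2s^{-3}\d s=3/2$ and
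$\int_u^\infty3u^4s^{-5}\d s=3/4$. In the third, $u^2$ cancels. As $u\ge1$, we
obtain
\begin{equation}\label{eq:key}
\frac F{\beta R}\le\int_\beta^1\frac{N(s)}{s^2}\d s+\frac94
+\frac34\int_1^\infty\frac{D(s)^2}{s^3}\d s .
\end{equation}
The random threshold no longer appears on the right. Taking expectations and
using \eqref{eq:moments} gives
$\FDR/\beta\le-\log\beta+\frac94+\frac34=3-\log\beta$.

For completeness, we include the bound of \citet{BY01}, which needs only the
mean. From $1/R=1/K+\sum_{k=R}^{K-1}1/(k(k+1))$ and $F\le N(\beta R)$,
\begin{equation}\label{eq:by}
\FDR\le\frac{\E[N(\beta K)]}K+\sum_{k=1}^{K-1}\frac{\E[N(\beta k)]}{k(k+1)}
\le\beta\ell_K .
\end{equation}
Both bounds increase with $\beta$ on $(0,1)$, so $\beta$ may be replaced by
$\alpha$.

\smallskip
(ii) Take $m=\lfloor\sqrt K\rfloor$ non-nulls and $K-m$ iid uniform nulls, and
let $J=\lceil(K/\alpha)\min_{k\in\mathcal N}P_k\rceil$, which is almost surely
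positive. Set $(J-1)\wedge m$ of the non-null p-values to $0$ and the others to
$1$. If $J=j\le m$, then the $j-1$ zeros and the smallest null p-value are all at
most $j\alpha/K$. Thus $k^*\ge j$ and all of them are rejected, while no p-value
equal to $1$ is. Hence $F\ge1$ and $F/R=F/(F+j-1)\ge1/j$.

For fixed $j\ge0$, we have $\p(J>j)=(1-j\alpha/K)^{K-m}\to e^{-j\alpha}$ as
$K\to\infty$. So $\p(J=j)\to(e^\alpha-1)e^{-j\alpha}$ for $j\ge1$, and Fatou's
lemma gives
\[
\liminf_{K\to\infty}\FDR\ge(e^\alpha-1)\sum_{j\ge1}\frac{e^{-j\alpha}}j
=-(e^\alpha-1)\log(1-e^{-\alpha})>-\alpha\log\alpha,
\]
because $e^\alpha-1>\alpha>1-e^{-\alpha}$.
\end{proof}

Table~\ref{tab:fdr} compares the bounds at common levels, leaving out the term
$\ell_K$.

\begin{table}[ht]
\centering\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|ccc}
$\alpha$ & 0.01 & 0.05 & 0.1\\\hline
Upper bound of \citet{CRW}, $\alpha(3.18-\log\alpha)$ & 0.078 & 0.309 & 0.548\\
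Upper bound in (i), $\alpha(3-\log\alpha)$ & 0.076 & 0.300 & 0.530\\
Lower bound in (ii), $-\alpha\log\alpha$ & 0.046 & 0.150 & 0.230
\end{tabular}
\caption{Bounds on the worst-case FDR for large $K$, rounded to three decimals.}
\label{tab:fdr}
\end{table}

\begin{remark}
The proof of (i) uses only \eqref{eq:moments} and the fact that rejected p-values
are at most $\alpha R/K$. It therefore covers every procedure with the latter
property, such as the step-down version of BH. It also covers conservative null
p-values, meaning $\p(P_k\le p)\le p$, provided the indicators of $\{P_k\le p\}$
have non-positive covariances for each $p$.
\end{remark}

\begin{remark}
Some positive dependence can be allowed. Suppose that the variance bound in
\eqref{eq:moments} is relaxed to $\E[D(s)^2]\le Cs$ for some $C\ge1$. Taking
$u=t\vee C$ replaces the limit $1$ by $C$ in both integrals of \eqref{eq:key},
and so
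\[
\FDR\le\beta\big(3+\log(C/\beta)\big).
\]
This applies when each null p-value is independent of each of the others, with at
most $C-1$ exceptions, since every covariance is at most $s/K_0$. See
\citet{NF25} for procedures tailored to a known dependency graph.
\end{remark}

\section{Conclusion}\label{sec:conc}

The Simes bounds of \citet{CRW} follow from a union bound and a geometric series.
Their FDR bound follows, with a smaller constant, from \eqref{eq:moments} and
\eqref{eq:key} alone.

\textbf{Practical implications.} To invoke the FDR bound, it is enough to examine
the null p-values two at a time. In particular, pairwise independent nulls keep
the FDR bounded by $\alpha(3-\log\alpha)$, however many hypotheses are tested.

\textbf{Open problems.} We do not know the best constant $c$ in a bound of the
form $\alpha(c-\log\alpha)$, or whether it is the same for the two notions of
Section~\ref{sec:notions}. Theorem~\ref{th:fdr} places it in $[0,3]$ for both.
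Our argument also leaves untouched the question, raised by \citet{CRW}, of
whether the logarithm can be removed when nulls and non-nulls are jointly
negatively dependent.

\end{document}
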